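\documentclass[runningheads]{llncs}
\usepackage{amsmath, amssymb, bbm}
\newcommand{\bI}{\mathbbm{1}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\OPT}{\mathsf{OPT}}

\begin{document}

\title{Regret-Optimal Assortments for Buyers with Unknown Markov Chain Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Assortment Learning}
\institute{}
\maketitle

\begin{abstract}
A seller shows assortments of $n$ products to $T$ successive buyers, who choose according to an unknown Markov Chain choice model. Only purchases are observed. The best worst-case regret known with polynomial dependence on $n$ grows like $T^{2/3}$. We show that regret $\mathrm{poly}(n)\sqrt T$ is attainable, up to logarithms, for every Markov chain and under arbitrary constraints on the assortment. Our main result is that when any subset of a changing catalog may be shown, the minimax regret is $\widetilde\Theta(n^{3/2}\sqrt T)$ for $T\ge n^5$. For a fixed catalog and large $T$, it is $\widetilde\Theta(n\sqrt T)$ if the arrival and exit probabilities are bounded below, and in this case we also obtain $\sqrt T$ regret in polynomial time. The general policy, which is not polynomial-time, never needs to identify the chain. It only tests a virtual valuation which certifies that the assortment shown is optimal.
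\end{abstract}

\section{Introduction}

This paper is about learning which assortment to show when the buyers' preferences come from an unknown Markov chain.
A seller has $n$ products with prices in $[0,1]$ and meets $T$ buyers, one at a time.
Each buyer ranks the products in the order in which a random walk first visits them, and the walk ends at the no-purchase option~0.
The seller shows an assortment, and the buyer takes her favorite option from it.
The seller sees this choice, but not the walk.

The \textit{regret} is the expected revenue lost relative to a seller who knows the chain.
Treating every assortment as an arm of a bandit gives regret $O(\sqrt{2^nT})$.
The problem is whether regret of order $\sqrt T$ is possible with only polynomial dependence on $n$, and if so, what that dependence is.

\subsection{Motivation and Related Problems}

\paragraph{Learning while selling.}
Under the Multinomial Logit (MNL) model with a cardinality constraint, the minimax regret is $\widetilde\Theta(\sqrt{nT})$ \cite{AAGZ,CW}. Regret of order $\sqrt T$ is also known for nested logit models \cite{CSWZ}.
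The Markov Chain choice model generalizes MNL and keeps the offline problem tractable \cite{BGG,FT}, but much less is known about learning it.
Li, Luo, Huang and Shi \cite{LLHS} give an explore-then-commit policy for the constrained problem, which estimates the parameters of the chain and has regret of order $T^{2/3}$ up to logarithms.
Gallego and Lu \cite{GL} learn the unconstrained optimum through greedy comparisons of revenues, with guarantees that depend on the instance.
We know of no earlier worst-case bound of the form $\mathrm{poly}(n)\sqrt T$, even without constraints.

\paragraph{Identifying the chain.}
Gupta and Hsu \cite{GH} recover an irreducible chain from exact choice probabilities on assortments of sizes two and three.
We work with the same hitting probabilities as they do.
However, we allow chains that are not identifiable, and we must learn from assortments that earn nearly optimal revenue.

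\paragraph{Virtual valuations.}
A related idea appears in Ma's work on assortment auctions \cite{Ma}, where the chain is known.
Using the externality-adjusted prices of \cite{DGSY}, Ma attaches a virtual valuation to every ranked list.
It is \textit{insurmountable}, meaning that no assortment earns more than the virtual surplus of the lists it sells to, and \textit{implementable}, meaning that the efficient assortments earn exactly this surplus.
We use a similar valuation as a certificate of optimality that can be checked against sales data.
Ma's valuation is a maximum of scores over the products on the list. Ours is a sum, so that it can be checked one product at a time.
The additive form comes from the classical Riesz decomposition of an optimal stopping value \cite{DY}.

\paragraph{Tools from online learning.}
Optimism over models that pass linear tests is familiar from reinforcement learning \cite{Jiang,Du}.
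We run our tests using defensive forecasting \cite{VTS}, in the spirit of online multicalibration \cite{GJNPR} and of online-to-confidence-set conversions \cite{APS}.
We count failed tests with the bucketing argument of Russo and Van Roy \cite{RVR}.
Our lower bound adapts the hypercube construction for linear bandits \cite{DHK}.

\subsection{Results for Assortment Learning}

We write $\widetilde O$ and $\widetilde\Theta$ to hide powers of $\ln(nT)$.
\begin{itemize}
\item Suppose that each buyer may be shown any subset of a catalog, and that the catalog and prices may change over time, for example through stock-outs. Then regret $\widetilde O(n^{3/2}\sqrt T)$ is attainable for every chain. This is optimal up to logarithms once $T\ge n^5$, even if prices never change (\textbf{Theorem~\ref{thm::main}}).
\item Suppose that the assortment must lie in an arbitrary family of sets of size at most $K$. Then regret $\widetilde O(n^2\sqrt{KT})$ is attainable for every chain (\textbf{Theorem~\ref{thm::constr}}). This includes the cardinality constraint of \cite{LLHS}, and improves the exponent of $T$ from $2/3$ to $1/2$.
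\item Suppose that the catalog and prices are fixed, and that every product has arrival and exit probabilities at least $\gamma$. Then the leading term improves to $\widetilde O(n\sqrt T)$, which is again optimal. A polynomial-time policy attains $\widetilde O(n\gamma^{-2}\sqrt T)$ (\textbf{Theorem~\ref{thm::fixed}}).
\end{itemize}
Apart from the last policy, these are statistical results, and the policies do not run in polynomial time.
We do not determine the exact power of $n$ under general constraints, or for a fixed catalog without the condition on $\gamma$.
We also do not treat the inventory constraints considered in \cite{LLHS}.

\subsection{Description of the Learning Policy}

Consider three products with prices $r_1=\frac12$, $r_2=\frac34$, $r_3=1$, and a buyer whose list is $(1,2,3)$ or $(1,2)$ with equal probability.
The assortment $\{2,3\}$ is optimal and earns $\frac34$.

\paragraph{Virtual valuation assignment.}
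Each product $j$ in the optimal assortment gets a weight $\nu_j$, equal to its price minus the expected weight of the other products that a walk from $j$ goes on to visit.
Here $\nu_3=1$ and $\nu_2=\frac34-\frac12=\frac14$.
The virtual valuation of a list is its total weight.
The two lists get $\frac54$ and $\frac14$, whose average is the optimal revenue.

\paragraph{Tests.}
Let $f(i)$ be the probability that a walk from $i$ visits product~3, so $f(1)=f(2)=\frac12$, $f(3)=1$ and $f(0)=0$.
Under \textit{every} assortment containing product~3, the mean of $f$ at the buyer's choice is $\frac12$.
Each product gives one such identity.
It involves $O(n)$ numbers, although the chain has order $n^2$ parameters.

\paragraph{Choosing the assortment.}
Among all chains whose identities have not been refuted, the policy picks the one that promises the most revenue and shows its optimal assortment.

\subsection{Establishing the Regret Bounds}

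The analysis has three steps.
First, we show that if a chain promises too much, then one of its identities fails on the very assortment being shown (\textbf{Section~\ref{sec::tests}}).
The shortfall is a combination of the errors in these identities, with weights $\nu_j$.
Thus no separate exploration is needed.
Under constraints the same holds with identities for pairs of products, and the coefficients stay bounded however ill-conditioned the chain is.

Second, we need to refute an identity when each assortment may be shown only once, so that its errors could cancel in an average.
We therefore issue a forecast of each purchase, and measure squared errors against the forecasts.
The forecasts are built so that the true chain passes (\textbf{Lemma~\ref{lem::truth}}).

Third, we show that the identities of one product accumulate total squared error $\widetilde O(n^2)$, even after each error is divided by its variance scale (\textbf{Lemma~\ref{lem::count}}).
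This normalization matters.
The expected virtual valuation is at most~1, so the products cannot all have large weight and be visited often.
Exploiting this saves a factor of $\sqrt n$ and gives the tight bound.

\section{Definition of Assortment Learning}\label{sec::model}

Let $N=\{1,\ldots,n\}$, and write $S_+=S\cup\{0\}$ for $S\subseteq N$.
We write $j$ for $\{j\}$ when convenient.
Throughout, $n,T\ge2$ and $L=\ln(nT)$, and all constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\begin{definition}[Markov Chain Choice Model]
A model $\theta=(\lambda,\rho)$ consists of a starting distribution $\lambda$ on $N_+$ and transition probabilities $\rho_{ij}$ for $i\in N$, $j\in N_+$.
The walk ends at 0, which it reaches with probability~1 from every node.
A buyer who is shown $S$ chooses the first node of $S_+$ on her walk, counting the starting node.
We let $y(S)$ denote the distribution of this choice, as a vector indexed by $N_+$.
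For prices $r\in[0,1]^{N_+}$ with $r_0=0$, the revenue of $S$ is $R(S)=y(S)\cdot r$.
\end{definition}

As in \cite{Ma}, $j\prec A$ is the event that $j$ is visited before any node of $A$, and $\bP_i$ refers to a walk started at $i$.
We add a superscript $\theta$ when the model needs to be named.

\begin{problem}[Assortment Learning]
The model is fixed and unknown.
In round $t=1,\ldots,T$, the seller is told prices $r^t$ and a non-empty family $\cF_t$ of assortments, both of which may depend on the past.
The seller shows $S_t\in\cF_t$ and observes the choice $X_t\sim y(S_t)$ of a fresh buyer.
With $R_t(S)=y(S)\cdot r^t$ and $\OPT_t=\max_{S\in\cF_t}R_t(S)$, the goal is to minimize the regret
$\bE[\sum_{t}(\OPT_t-R_t(S_t))]$.
\end{problem}

We speak of a \textit{changing catalog} if each $\cF_t$ consists of all subsets of some $M_t\subseteq N$.
We speak of a \textit{fixed catalog} if moreover $M_t=N$ and $r^t=r$ for all $t$.

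\subsection{Tests and Additive Virtual Valuations}\label{sec::tests}

\begin{definition}
A \textit{test} is a triple $(A,f,b)$ with $A\subseteq N$, $f\in[0,1]^{N_+}$ and $b\in[0,1]$.
It is \textit{valid} for a model if $y(S)\cdot f=b$ for all $S\supseteq A$.
\end{definition}

For $C\subseteq N$ and $j\in N\setminus C$, define
\[
f_{j,C}(i)=\bP_i[j\prec C_+],\qquad b_{j,C}=\lambda\cdot f_{j,C}.
\]
Let $u^C(i)$ be the expected revenue of assortment $C$ for a walk started at $i$.

\begin{proposition}\label{prop::valid}
The tests $(C\cup j,f_{j,C},b_{j,C})$ and $(C,u^C,R(C))$ are valid.
\end{proposition}

All proofs for this section are in Appendix~\ref{apx::two}.
We use the following standard fact about optimal stopping \cite{DY,BGG,FT}.
For a catalog $M$, the equations
\[
u^*(0)=0,\qquad
u^*(j)=\begin{cases}\max\{r_j,(\rho u^*)(j)\}&j\in M,\\(\rho u^*)(j)&j\in N\setminus M\end{cases}
\]
have a unique solution.
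The assortment $S^*=\{j\in M:u^*(j)=r_j\}$ satisfies $u^{S^*}=u^*\ge u^S$ pointwise for all $S\subseteq M$, and in particular it is optimal.

\begin{lemma}[Additive Virtual Valuation]\label{lem::vv}
Let $C\subseteq S^*$, and suppose that $u^*-u^C\le\alpha$ everywhere.
There are weights $\nu_j\ge0$ such that
\[
u^*=u^C+\sum_{j\in S^*\setminus C}\nu_jf_{j,C}
\qquad\text{and}\qquad
\sum_{j\in S^*\setminus C}\nu_j^2\,b_{j,C}\le\alpha^2.
\]
\end{lemma}

We may always take $C=\emptyset$ and $\alpha=1$.
In that case, let $\ell$ be the list of products visited and put $V(\ell)=\sum_{j\in\ell\cap S^*}\nu_j$.
Then $u^*(i)$ is the expected virtual valuation of a walk from $i$, and for all $S\subseteq M$,
\[
R(S)\le y(S)\cdot u^*\le\bE[V(\ell)\,\bI(\ell\cap S\neq\emptyset)].
\]
This is insurmountability in the sense of \cite{Ma}.
Equality holds at $S^*$, which is the only instance of implementability that we need.

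A constrained optimum need not have a certificate with non-negative weights.
The next lemma replaces it, using tests on pairs.

\begin{lemma}[Decomposition into Pairs]\label{lem::pairs}
For any assortment $S$, there are real numbers $\nu_j$ and $\nu_{kj}$, whose squares sum to at most $3|S|$, such that
\[
r_i=\sum_{j\in S}\nu_jf_{j,\emptyset}(i)+\sum_{j,k\in S:\,k\neq j}\nu_{kj}f_{k,\{j\}}(i)\qquad\forall i\in S_+.
\]
\end{lemma}

\subsection{Instructive Examples}

The first example shows why we cannot rely on estimating the parameters.

\begin{example}
The walk starts at 1 and moves to 2.
From 2 it returns to 1 with probability $q<1$, and otherwise ends.
The list is $(1,2)$ for every $q$, so no data can reveal $q$.
If the walk instead starts at 2 with a tiny probability, then $q$ is identifiable, but the number of buyers needed to estimate it is not bounded in terms of $n$.
\end{example}

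The second example is the source of our lower bounds.
It has order $n^2$ transition probabilities that each decide whether some product should be shown, and their effects are observed only in aggregate.

\begin{example}\label{eg::hard}
There are $k$ \textit{front} products of price $\frac14$, and $d$ \textit{back} products $B_1,\ldots,B_d$, where $B_h$ has price $\frac{d}{d+h}$.
The walk starts at $B_1$ with probability $\frac14$, at 0 with probability $\frac14$, and at each front product with probability $\frac1{2k}$.
The back products form a deterministic path $B_1\to\cdots\to B_d\to0$.
From front product $i$, the walk moves to a back product or to 0, and it lands in $\{B_1,\ldots,B_h\}$ with probability
\[
\frac{d+h}{4d}+\varepsilon\sigma_{ih},\qquad h=1,\ldots,d.
\]
Here the signs $\sigma_{ih}\in\{-1,1\}$ are unknown.
These probabilities are well-defined if $0<\varepsilon\le\frac1{8d}$.
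Time is divided into $d$ blocks of $\lfloor T/d\rfloor$ rounds.
In block $h$, the catalog consists of the front products and $B_h$.
Any leftover rounds keep the last catalog.
\end{example}

\begin{proposition}\label{prop::lower}
If $T\ge4k^2d^3$, then for every policy there are $\varepsilon$ and $\sigma$ for which its regret on Example~\ref{eg::hard} is $\Omega(k\sqrt{dT})$.
\end{proposition}

\section{Optimal Learning Policy for Markov Chains}\label{sec::policy}

Our procedure takes as input a class $\Theta$ of models containing the true one, and sets $A_1,\ldots,A_m$ with $m\le n^2$.
For every $\theta\in\Theta$ and $a=1,\ldots,m$, it is also given a test $(A_a,f_a^\theta,b_a^\theta)$ which is valid for $\theta$.
We measure the error of a test by
\[
D(b,q)=\frac{(b-q)^2}{b+q}\quad\text{for }b,q\in[0,1],\qquad D(0,0)=0.
\]

The forecasts are made against imaginary \textit{bettors}, each starting with wealth~1.
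There is one bettor $(a,f,b)$ for each $a$ and each choice of $b$ and the $n+1$ entries of $f$ from the grid $\{\frac1T,\frac2T,\ldots,1\}$.
There is one further \textit{revenue bettor}.
The number of bettors is $J=mT^{n+2}+1$, and we set
\[
\beta=8\ln(mJT)+14=O(nL).
\]

\begin{definition}[Procedure for Choosing Assortments]\label{def::proc}
In round $t$:
\begin{enumerate}
\item Call $\theta\in\Theta$ \textit{plausible} if the earlier forecasts $p_s$ satisfy
\begin{equation}\label{eqn::plausible}
\sum_{s<t:\,A_a\subseteq S_s}D(b_a^\theta,\,p_s\cdot f_a^\theta)\le\beta\qquad\forall a.
\end{equation}
Choose a plausible $\theta_t$ for which $\OPT_t^{\theta_t}$ is within $1/T$ of the supremum over plausible models.
Show an optimal assortment $S_t$ for $\theta_t$, taking $S^*$ when $\cF_t$ is given by a catalog.
If no model is plausible, show any feasible assortment.
\item For a distribution $p$ on $(S_t)_+$, bettor $e=(a,f,b)$ stakes the vector
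\[
g_e(p)=\bI(A_a\subseteq S_t)\,\frac{b-p\cdot f}{4(b+p\cdot f)}\,f.
\]
The revenue bettor stakes $-r^t/(2\sqrt T)$.
Let $G(p)=\sum_eW_e\,g_e(p)$, where $W_e$ is the current wealth of $e$.
Choose a forecast $p_t$, a distribution on $(S_t)_+$, with
\begin{equation}\label{eqn::forecast}
G(p_t)_i\le p_t\cdot G(p_t)\qquad\forall i\in(S_t)_+.
\end{equation}
\item Observe $X_t$, and multiply each $W_e$ by $1+g_e(p_t)_{X_t}-p_t\cdot g_e(p_t)$.
\end{enumerate}
\end{definition}

\begin{remark}[Validity of Procedure]\label{rem::valid}
The map sending $p$ to the Euclidean projection of $p+G(p)$ onto the distributions on $(S_t)_+$ is continuous.
By Brouwer's theorem it has a fixed point, and any fixed point satisfies~\eqref{eqn::forecast}.
Every multiplier in Step~3 is at least $\frac12$, and by~\eqref{eqn::forecast} the total wealth never increases.
Hence $0<W_e\le J$ at all times.
\end{remark}

\subsection{Regret of the Procedure}

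The next three statements are proved in Appendix~\ref{apx::three}.
Let $\cE$ be the event that the true model is plausible in every round.

\begin{lemma}\label{lem::truth}
$\bP[\cE]\ge1-1/T$.
\end{lemma}

The reason is that if the forecasts violated a valid test too often, then the bettor nearest to that test would end with wealth above $J$.

Define $D_{a,t}=D(b_a^{\theta_t},p_t\cdot f_a^{\theta_t})$ if $\theta_t$ exists and $A_a\subseteq S_t$, and $D_{a,t}=0$ otherwise.
The model $\theta_t$ has small error on past forecasts by construction.
The next lemma says that it usually has small error on the current forecast too.

\begin{lemma}\label{lem::count}
On every sample path, $\sum_tD_{a,t}=O(n^2L^3)$ for each $a$.
\end{lemma}

Finally, let $\Delta_t=R_t^{\theta_t}(S_t)-p_t\cdot r^t$ be the promised revenue minus the forecast revenue.

\begin{proposition}\label{prop::regret}
The regret is at most $\bE[\bI(\cE)\sum_t\Delta_t]+O(nL\sqrt T)$.
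\end{proposition}

To bound $\Delta_t$, suppose that $r^t=\sum_a\nu_af_a^{\theta_t}$ on $(S_t)_+$, where the sum only involves tests with $A_a\subseteq S_t$.
Both $y^{\theta_t}(S_t)$ and $p_t$ are supported on $(S_t)_+$, and the tests are valid for $\theta_t$.
Therefore
\begin{equation}\label{eqn::delta}
\Delta_t=\sum_a\nu_a\big(b_a^{\theta_t}-p_t\cdot f_a^{\theta_t}\big).
\end{equation}
The definition of $D$ also gives
\begin{equation}\label{eqn::elementary}
b-q\le\sqrt{2b\,D(b,q)},\qquad|b-q|\le\sqrt{2D(b,q)}.
\end{equation}
Our main results now follow from the two decompositions in Section~\ref{sec::tests}.

\begin{theorem}[Changing Catalog]\label{thm::main}
With a changing catalog, there is a policy with regret $O(n^{3/2}\sqrt{TL^3})$ under every Markov Chain choice model.
If $T\ge n^5$, then every policy has regret $\Omega(n^{3/2}\sqrt T)$ on some instance with constant prices.
\end{theorem}

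\begin{proof}
Run the procedure on the class of all models, with the $n$ tests $(\{j\},f_{j,\emptyset},b_{j,\emptyset})$.
Apply Lemma~\ref{lem::vv} to $\theta_t$ with $C=\emptyset$ and $\alpha=1$.
Since $r^t=u^*$ on $(S_t)_+$, equations~\eqref{eqn::delta}--\eqref{eqn::elementary} and Cauchy--Schwarz give
\[
\Delta_t\le\sum_{j\in S_t}\nu_j\sqrt{2\,b_{j,\emptyset}^{\theta_t}D_{j,t}}\le\Big(2\sum_jD_{j,t}\Big)^{1/2}.
\]
By Lemma~\ref{lem::count}, $\sum_t\Delta_t\le(2T\sum_{j,t}D_{j,t})^{1/2}=O(\sqrt{Tn^3L^3})$.
Proposition~\ref{prop::regret} completes the upper bound.
The lower bound is Proposition~\ref{prop::lower} with $d=\lfloor n/2\rfloor$ and $k=n-d$, for which $4k^2d^3\le n^5$. \qed
\end{proof}

\begin{theorem}[Arbitrary Constraints]\label{thm::constr}
If the $\cF_t$ are arbitrary families of sets of size at most $K$, where $1\le K\le n$, then there is a policy with regret $O(n^2\sqrt{KTL^3})$ under every Markov Chain choice model.
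\end{theorem}

\begin{proof}
Add the tests $(\{j,k\},f_{k,\{j\}},b_{k,\{j\}})$ for all ordered pairs $k\neq j$, so that $m=n^2$.
Lemma~\ref{lem::pairs} and~\eqref{eqn::delta}--\eqref{eqn::elementary} give $\Delta_t\le(6K\sum_aD_{a,t})^{1/2}$.
By Lemma~\ref{lem::count}, $\sum_t\Delta_t=O(\sqrt{KTn^4L^3})$, and Proposition~\ref{prop::regret} applies. \qed
\end{proof}

\subsection{Sharper Bounds for a Fixed Catalog}

Call a model \textit{$\gamma$-regular} if $\lambda_j\ge\gamma$ and $\rho_{j0}\ge\gamma$ for all $j\in N$, where $\gamma>0$ is known to the seller.
For such models we can first find a set $C\subseteq S^*$ that earns most of the optimal revenue.
A single test then accounts for the revenue of $C$, and the remaining weights in Lemma~\ref{lem::vv} are small.

We find $C$ with a sampled version of the greedy rule of \cite{DGSY}; see \cite{GL} for a related use of greedy rules in learning.
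Let $r_j^C=r_j-u^C(j)$ be the externality-adjusted price of $j$.
For $S\supseteq C$, Proposition~\ref{prop::valid} applied to a walk started at $i$ gives
\begin{equation}\label{eqn::adjust}
u^S(i)-u^C(i)=\sum_{j\in S\setminus C}r_j^C\,\bP_i[j\prec S_+\setminus j].
\end{equation}
In particular, $r_j^C=(R(C\cup j)-R(C))/y_j(C\cup j)$ for $j\notin C$.

\begin{definition}[Greedy Procedure]\label{def::greedy}
Start with $C=\emptyset$, $U=N$ and $\alpha=1$. Repeat:
\begin{enumerate}
\item Show $C$, and each $C\cup j$ with $j\in U$, to $\lceil cL\gamma^{-4}\alpha^{-2}\rceil$ new buyers, where $c$ is a large absolute constant.
Let $\hat r_j$ be the empirical version of the ratio above (0 if its denominator vanishes).
\item If some $j\in U$ has $\hat r_j\ge\alpha/4$, move a product with the largest $\hat r_j$ from $U$ to $C$.
Otherwise, delete from $U$ all $j$ with $\hat r_j\le-\alpha/4$, and halve $\alpha$.
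\end{enumerate}
\end{definition}

\begin{theorem}[Fixed Catalog]\label{thm::fixed}
Consider a fixed catalog and $\gamma$-regular models.
\begin{enumerate}
\item The greedy procedure runs in polynomial time and has regret $O(n\gamma^{-2}\sqrt{TL})$.
\item There is a policy with regret $O(n\sqrt{TL^3}+n^{5/2}\gamma^{-4}L)$.
\item If $\gamma\le\frac1{2n}$ and $T\ge4n^2$, then every policy has regret $\Omega(n\sqrt T)$ on some instance.
\end{enumerate}
Thus for $\gamma\le\frac1{2n}$ and $T\ge n^3\gamma^{-8}$, the minimax regret is $\widetilde\Theta(n\sqrt T)$.
\end{theorem}

The policy in the second part runs Definition~\ref{def::greedy} until $\alpha\le n^{-1/2}$, and then switches to Definition~\ref{def::proc}.
The proof is in Appendix~\ref{apx::three}.

\appendix
\section*{APPENDIX}

\section{Deferred Proofs from Section~\ref{sec::model}}\label{apx::two}

\begin{proof}[of Proposition~\ref{prop::valid}]
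In both tests $(A,f,b)$, the value $f(i)$ is the expectation under $\bP_i$ of a function of the first node of $A_+$ visited, and $b=\lambda\cdot f$.
If $S\supseteq A$, then the walk reaches $S_+$ no later than $A_+$.
The strong Markov property at the first visit to $S_+$ gives $b=y(S)\cdot f$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem::vv}]
Let $w=u^*-u^C$.
Since $C\subseteq S^*$, the function $w$ vanishes on $C_+$.
For $j\in N\setminus C$ we have $u^C(j)=(\rho u^C)(j)$, so
\[
z_j:=w(j)-(\rho w)(j)=u^*(j)-(\rho u^*)(j)\ge0,
\]
and $z_j=0$ unless $j\in S^*$.
Let $H_{ij}$ be the expected number of visits to $j$ before reaching $C_+$, starting from $i$.
The walk reaches $C_+$ with probability~1, so iterating $w=z+\rho w$ on $N\setminus C$ gives $w(i)=\sum_{j\in S^*\setminus C}H_{ij}z_j$.
By the strong Markov property, $H_{ij}=f_{j,C}(i)H_{jj}$.
The identity in the lemma therefore holds with $\nu_j=H_{jj}z_j$.

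All terms are non-negative and $f_{j,C}(j)=1$, so $\nu_j\le w(j)\le\alpha$.
Also $\sum_j\nu_jb_{j,C}=\lambda\cdot w\le\alpha$.
Together these give $\sum_j\nu_j^2b_{j,C}\le\alpha^2$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem::pairs}]
Assume $S\neq\emptyset$.
For distinct $k,j\in S$, let $c_{kj}$ be the probability that a walk from $k$ visits $j$, and that the last node of $S$ visited before its first visit to $j$ is $k$.
We claim that
\begin{equation}\label{eqn::lastexit}
\bI(i=j)=f_{j,\emptyset}(i)-\sum_{k\in S\setminus j}c_{kj}f_{k,\{j\}}(i)\qquad\forall i\in S_+.
\end{equation}
This is immediate for $i=j$ and $i=0$.
For $i\in S\setminus j$, split the event that $j$ is visited according to the last node $k\in S$ visited before the first visit to $j$.
Such a node exists because $i\in S$.
By the strong Markov property at the first visit to $k$, the corresponding part has probability $f_{k,\{j\}}(i)c_{kj}$.
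This proves~\eqref{eqn::lastexit}.
Multiplying by $r_j$ and summing gives the decomposition, with $\nu_j=r_j$ and $\nu_{kj}=-r_jc_{kj}$.
Since $r_j,c_{kj}\in[0,1]$, it remains to show that $\sum_{k\neq j}c_{kj}\le2|S|$.

Watch the walk only while it is in $S_+$, and let it jump from 0 to a uniformly random node of $S$.
This gives an irreducible chain on $S_+$, with transition matrix $P$ and stationary distribution $\pi$.
Let $q_{kj}$ be the probability that this chain, started at $k$, hits $j$ before returning to $k$.
It makes $1/q_{kj}$ visits to $k$ in expectation before hitting $j$, so $c_{kj}\le P_{kj}/q_{kj}$.

We compare this chain with its symmetrization, as in \cite{GaL}.
Give each pair $\{i,l\}\subseteq S_+$ the conductance $\omega_{il}=(\pi_iP_{il}+\pi_lP_{li})/2$, and let $\mathsf{Res}(k,j)$ be the effective resistance in this connected network.
Let $\phi(i)$ be the probability that the chain $P$, started at $i$, hits $k$ before $j$.
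Then $\phi(k)=1$, $\phi(j)=0$, and $P\phi=\phi$ elsewhere. Hence
\[
\pi_kq_{kj}=\sum_i\pi_i\phi(i)\big(\phi(i)-(P\phi)(i)\big)
=\sum_{\{i,l\}}\omega_{il}\big(\phi(i)-\phi(l)\big)^2\ge\frac1{\mathsf{Res}(k,j)}.
\]
The second equality uses stationarity.
The inequality holds because $1/\mathsf{Res}(k,j)$ is the minimum of this quadratic form over functions with $\phi(k)=1$ and $\phi(j)=0$.
Thus $c_{kj}\le\pi_kP_{kj}\mathsf{Res}(k,j)$.
Foster's theorem \cite{Foster} states that in a connected network, $\sum_{\{i,l\}}\omega_{il}\mathsf{Res}(i,l)$ equals the number of nodes minus one, which here is $|S|$.
So $\sum_{k\neq j}c_{kj}\le2|S|$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop::lower}]
Let $\tau=\lfloor T/d\rfloor\ge4k^2d^2$ and $\varepsilon=k/(4\sqrt\tau)\le\frac1{8d}$.
Draw the signs independently and uniformly.
Consider block $h$, and let $x=\frac d{d+h}\ge\frac12$ be the price of $B_h$.
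Adding $B_h$ to an assortment never lowers its revenue.
If $B_h\in S$, then
\[
R(S)=\frac x4+\frac18+\frac{\varepsilon x}{2k}\sum_{\text{front }i\notin S}\sigma_{ih}.
\]
Say that the policy \textit{errs} on front product $i$ if it shows $i$ when $\sigma_{ih}=1$, or omits $i$ when $\sigma_{ih}=-1$.
The regret in a round is at least $\varepsilon/(4k)$ times the number of errors.

Now flip one sign $\sigma_{ih}$.
This does not affect the distribution of the choice outside block $h$.
Within block $h$, under any assortment, it moves probability at most $\varepsilon/k$ between the outcomes $B_h$ and 0.
It has an effect only when $B_h$ is shown, and then both outcomes have probability at least $\frac14$.
Bounding the Kullback--Leibler divergence by the $\chi^2$ divergence gives at most $8\varepsilon^2/k^2$ per round.
By the chain rule, the divergence between the two laws of the entire history is at most $8\tau\varepsilon^2/k^2=\frac12$.
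By Pinsker's inequality, their total variation distance is at most $\frac12$.

Hence in each round of block $h$, the policy errs on $i$ with probability at least $\frac14$.
Its average regret is at least
$d\tau\cdot k\cdot\frac14\cdot\frac{\varepsilon}{4k}=\frac{kd\sqrt\tau}{64}=\Omega(k\sqrt{dT})$. \qed
\end{proof}

\section{Deferred Proofs from Section~\ref{sec::policy}}\label{apx::three}

\begin{proof}[of Lemma~\ref{lem::truth}]
Fix $a$.
Take a bettor $(a,f,b)$ whose entries are all within $1/T$ of those of the true model's $a$-th test.
Consider a round with $A_a\subseteq S_t$, and condition on everything before $X_t$.
Put
\[
q=p_t\cdot f,\qquad\eta=\frac{b-q}{4(b+q)},\qquad\hat D_t=D(b,q),\qquad\mu=y(S_t)\cdot f.
\]
The bettor's wealth is multiplied by $1+Z$, where $Z=\eta(f(X_t)-q)$.
We have $|\eta|\le\frac14$ and $|Z|\le\frac14$.
The true test is valid, so $|\mu-b|\le2/T$.
Using $(f(X_t)-q)^2\le f(X_t)+q$, we get
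\[
\bE[Z]=\eta(\mu-q)\ge\frac{\hat D_t}4-\frac1{2T},\qquad
\bE[Z^2]\le\eta^2(\mu+q)\le\frac{\hat D_t}{16}+\frac1{8T}.
\]
Since $(1+Z)^{-1}\le1-Z+2Z^2$, it follows that $\bE[(1+Z)^{-1}]\le\exp(-\hat D_t/8+1/T)$.

In the other rounds the wealth is unchanged, and we set $\hat D_t=0$.
If $W_t$ is the wealth after round $t$, then $W_t^{-1}\exp(\sum_{s\le t}\hat D_s/8-t/T)$ is a non-negative supermartingale starting at~1.
By Markov's inequality, its final value is at most $mT$ with probability at least $1-\frac1{mT}$.
In that case $\sum_t\hat D_t\le8\ln(mJT)+8$, because $W_T\le J$ by Remark~\ref{rem::valid}.

The function $D$ is continuous, and away from the origin both of its partial derivatives lie in $[-3,1]$.
Replacing $(f,b)$ by the true test thus changes each term by at most $6/T$, and the sum remains at most $\beta$.
A union bound over $a$ finishes the proof. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem::count}]
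Fix $a$ and $\epsilon\in[1/T,1]$.
We count the rounds with $D_{a,t}\ge\epsilon$ by placing them, in order, into a sequence of initially empty buckets.
For such a round $t$, write $(f,b)=(f_a^{\theta_t},b_a^{\theta_t})$.
Let $v\in[-1,1]^{N_+}$ have entries $v_i=b-f(i)$, and for $s\le t$ let
\[
e_s=v\cdot p_s=b-p_s\cdot f,\qquad d_s=D(b,p_s\cdot f).
\]
Place $t$ in the first bucket $B$ with $\sum_{s\in B}d_s\le\epsilon$.
By~\eqref{eqn::plausible}, at most $\beta/\epsilon$ buckets fail this condition.
So at most $1+\beta/\epsilon$ buckets are ever used.

We now bound the size of a bucket.
We have
\[
e_s^2=d_s(2b-e_s)\le2bd_s+\tfrac12(d_s^2+e_s^2),
\]
so $e_s^2\le4bd_s+d_s^2$.
Just before $t$ joins $B$, therefore, $\sum_{s\in B}e_s^2\le4b\epsilon+\epsilon^2$.
On the other hand, $b+p_t\cdot f\ge\max\{b,d_t\}$ and $d_t\ge\epsilon$, so
\[
e_t^2=d_t(b+p_t\cdot f)\ge\max\{b\epsilon,\epsilon^2\}.
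\]
Let $\Lambda=\frac{\epsilon^2}{n+1}I+\sum_{s\in B}p_sp_s^\top$.
These bounds give $v^\top\Lambda v\le4b\epsilon+2\epsilon^2\le6e_t^2$.
By Cauchy--Schwarz, $e_t^2\le(v^\top\Lambda v)(p_t^\top\Lambda^{-1}p_t)$, so $p_t^\top\Lambda^{-1}p_t\ge\frac16$.
Adding $t$ to $B$ thus multiplies $\det\Lambda$ by at least $\frac76$.

The trace of $\Lambda$ never exceeds $\epsilon^2+T$.
By the AM--GM inequality, $\det\Lambda$ grows in total by a factor of at most $(1+T/\epsilon^2)^{n+1}\le(1+T^3)^{n+1}$.
Each bucket therefore has $O(nL)$ elements, and $O(nL\beta/\epsilon)$ rounds have $D_{a,t}\ge\epsilon$.
Since $D\le1$,
\[
\sum_tD_{a,t}\le1+\int_{1/T}^1|\{t:D_{a,t}\ge\epsilon\}|\,\mathrm d\epsilon=O(n\beta L^2)=O(n^2L^3).
\]
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop::regret}]
The revenue bettor's wealth is multiplied in round $t$ by $1+Z_t$, where $Z_t=(p_t\cdot r^t-r^t_{X_t})/(2\sqrt T)$.
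We have $|Z_t|\le\frac12$, so $\ln(1+Z_t)\ge Z_t-Z_t^2$.
Also $\sum_tZ_t^2\le\frac14$, and the final wealth is at most $J$.
Hence, on every sample path,
\[
\sum_t(p_t\cdot r^t-r^t_{X_t})\le2\sqrt T\big(\ln J+\tfrac14\big)=O(nL\sqrt T).
\]
The regret equals $\bE[\sum_t(\OPT_t-r^t_{X_t})]$.
On $\cE$, the choice of $\theta_t$ ensures that $\OPT_t\le R_t^{\theta_t}(S_t)+1/T$, and so
\[
\OPT_t-r^t_{X_t}\le\Delta_t+(p_t\cdot r^t-r^t_{X_t})+1/T.
\]
By Lemma~\ref{lem::truth}, the complement of $\cE$ contributes at most~1 to the regret. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm::fixed}]
\underline{Estimates}:
Let $\xi=\gamma^2\alpha/96$.
By Hoeffding's inequality and a union bound, with probability at least $1-1/T$, every completed estimate of a revenue or purchase probability in Definition~\ref{def::greedy} has error at most the current $\xi$.
The complementary event costs regret at most~1, so assume this one.
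Since $y_j(C\cup j)\ge\lambda_j\ge\gamma$ and $|r_j^C|\le1$,
\[
|\hat r_j-r_j^C|\le\frac{3\xi}{\gamma/2}=\frac{\gamma\alpha}{16}.
\]

\underline{Invariant}:
We claim that $C\subseteq S^*\subseteq C\cup U$ at all times.
A deleted product has $r_j^C<0$, so $r_j<u^C(j)\le u^*(j)$ and $j\notin S^*$.
Now suppose that $j$ is moved to $C$, and let $\mu=\max_{k\in U}r_k^C$ just before the move.
Then $\mu\ge\alpha/8$, so $r_j^C\ge\mu-\gamma\alpha/8\ge(1-\gamma)\mu$.
By~\eqref{eqn::adjust} with $S=S^*$, we have $u^*-u^C\le\mu$ everywhere.
This difference vanishes at 0 and $\rho_{j0}\ge\gamma$, so
\[
(\rho u^*)(j)\le(\rho u^C)(j)+(1-\gamma)\mu=u^C(j)+(1-\gamma)\mu\le r_j.
\]
Hence $j\in S^*$, proving the claim.

\underline{Part 1}:
A \textit{phase} consists of the rounds with one value of $\alpha$.
At the start of a phase, $|r_j^C|\le\alpha$ for all $j\in U$.
This is clear for $\alpha=1$, and at the end of a phase every surviving product has $|r_j^C|\le\alpha/4+\alpha/16\le\alpha/2$.

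Let $(C,U)$ be the pair at the start of a phase.
Both $S^*$ and every assortment shown during the phase lie between $C$ and $C\cup U$.
By~\eqref{eqn::adjust}, their revenues are within $\alpha$ of $R(C)$, so each round has regret at most $2\alpha$.
A phase has at most $n+1$ iterations, each using at most $n+1$ assortments.
Its regret is therefore $O(n^2\gamma^{-4}L/\alpha)$.
For any $\alpha_0>0$, the phases with $\alpha>\alpha_0$ cost $O(n^2\gamma^{-4}L/\alpha_0)$ in total, and the others cost at most $2\alpha_0T$.
Take $\alpha_0=n\gamma^{-2}\sqrt{L/T}$.
The procedure only computes and compares empirical averages, so it runs in polynomial time.

\underline{Part 2}:
Stop the greedy procedure at the start of the first phase with $\alpha\le n^{-1/2}$.
The regret up to that point, or up to round $T$ if that comes first, is $O(n^{5/2}\gamma^{-4}L)$.
By the invariant and~\eqref{eqn::adjust}, the true model lies in the class
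\[
\Theta=\{\theta:\ C\subseteq S^*\text{ and }u^*-u^C\le n^{-1/2}\text{ everywhere, under }\theta\}.
\]
For the remaining rounds, run Definition~\ref{def::proc} on $\Theta$.
Use the test $(C,u^C,R(C))$, indexed by 0, and the tests $(C\cup j,f_{j,C},b_{j,C})$ for $j\in N\setminus C$.
There are at most $n+1\le n^2$ tests.
Lemma~\ref{lem::vv} applies to each $\theta_t$ with $\alpha=n^{-1/2}$, so~\eqref{eqn::delta}--\eqref{eqn::elementary} give
\[
\Delta_t\le\sqrt{2D_{0,t}}+\Big(\frac2n\sum_{j\in N\setminus C}D_{j,t}\Big)^{1/2}.
\]
By Lemma~\ref{lem::count} and Cauchy--Schwarz, each term sums over $t$ to $O(n\sqrt{TL^3})$.
Proposition~\ref{prop::regret} finishes this part.

\underline{Part 3}:
Apply Proposition~\ref{prop::lower} with $d=1$ and $k=n-1$.
The catalog is then all of $N$ in every round.
Every product has arrival probability at least $\frac1{2n}$ and exit probability at least $\frac38$, so the model is $\gamma$-regular. \qed
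\end{proof}

\end{document}
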